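\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cm}{\C^\times}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\hb}{\hbar}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\TT}{\mathscr{T}}
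\newcommand{\PE}{\mathbb{P}(E)}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\series}{[[\hb]]}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Euler derivations and equivariant quantization of Lagrangian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Leung and Yu on graded and Hamiltonian deformation quantization of vector bundles on Lagrangian subvarieties. Subtracting an inner derivation from the Euler derivation yields an operator whose eigenspaces split the quantization along the Lagrangian. Existence, uniqueness and equivariance all follow from this splitting, without formal geometry. We then recover the application to the coadjoint orbit method, where nonvanishing of the Harish-Chandra modules comes down to a count of dimensions.
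\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

The orbit method of Kirillov and Kostant asks for representations attached to coadjoint orbits. For a real reductive group with complexified Lie algebra $\lieg$ and complexified maximal compact subgroup $K$, Vogan \cite{Vo} gave the nilpotent case an algebraic form. A nilpotent $K$-orbit in $(\lieg/\liek)^*$ is a Lagrangian subvariety of a complex coadjoint orbit. If its boundary has codimension at least two, each \emph{admissible} vector bundle on it was conjectured to come from an irreducible unitary representation.

Losev \cite{Lo3,Lo2} brought deformation quantization to bear on the case of complex groups. For real groups one must also quantize a vector bundle on a Lagrangian. Without group actions, this problem was solved by Baranovsky, Ginzburg, Kaledin and Pecharich \cite{BGKP} in rank one and by Baranovsky and Chen \cite{BC} in general. Leung and Yu \cite{LY} showed that in the presence of a grading the quantization is determined by first-order data, proved a Hamiltonian version, and used it to construct Harish-Chandra modules. The subject was developed further by Losev and Yu \cite{LoY}, who also give another approach to the nonvanishing of these modules. The theorems of \cite{LY} are the main tool in Yu's recent work on special unipotent representations \cite{Yu}.

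The proof in \cite{LY} uses the formal geometry of Bezrukavnikov and Kaledin \cite{BK}. A quantization is encoded as a torsor over an infinite-dimensional Harish-Chandra pair, and ungraded existence results are imported from \cite{BGKP,BC}. The grading and the group action are then lifted through a tower of three extensions by fixed point and cocycle arguments. We know of no other published proof of the existence theorem in this generality. Here we replace all of these steps by the diagonalization of one operator.

\subsection{Summary of method}

Let $X$ be a graded smooth symplectic variety with a graded quantization $\Q$, and let $Y\subset X$ be a smooth closed $\gm$-stable Lagrangian subvariety. Definitions are recalled in \S\,\ref{sec:prelim}. The quantization determines a Picard algebroid $\TT^+$ on $Y$. A quantization of a vector bundle $E$ of rank $r\geq1$ on $Y$ determines two \emph{first-order data}: a flat connection on $\PE$, and an isomorphism $\TT^+\to\frac1r\TT(\det E)$. A flat connection is \emph{strong} if the vector field generating the $\gm$-action on $\PE$ is horizontal.

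We prove the three main theorems of \cite{LY}, which are Theorems 1.2.1--1.2.3 there.

\begin{theorem}\label{thm:A}
Let $E$ be a graded vector bundle of rank $r$ on $Y$ and $\nabla$ a strong flat connection on $\PE$. Passing to first-order data gives a bijection from the isomorphism classes of graded quantizations of $E$ inducing $\nabla$ to the $\gm$-equivariant isomorphisms of Picard algebroids $\TT^+\to\frac1r\TT(\det E)$. These quantizations have no nontrivial automorphisms.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose in addition that $\Q$ is a symmetrized Hamiltonian quantization for an algebraic group $G$. Let an algebraic group $K$ act through a homomorphism $K\to G$ and preserve $Y$, and let $E$ be $K\times\gm$-equivariant. Then $E$ has a Hamiltonian quantization inducing $\nabla$ if and only if
\begin{enumerate}
\item $\nabla$ is $K$-invariant and the vector fields of $\liek$ on $\PE$ are horizontal, and
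\item there is an isomorphism of graded Picard algebroids $\frac12\TT(K_Y)\to\frac1r\TT(\det E)$ intertwining the strong $\liek$-actions.
\end{enumerate}
In that case the isomorphism classes of such quantizations correspond bijectively to the $K$-equivariant isomorphisms as in \textup{(2)}.
\end{theorem}

The $K$-invariance in (1) and the $K$-equivariance in the last sentence are automatic when $K$ is connected. For disconnected $K$ they are left implicit in \cite[Theorem 1.2.2]{LY}, but appear in \cite[Proposition 6.1.2]{LY}, on which that theorem rests. They are needed because an equivariant quantization has invariant first-order data.

Now let $Y$ be a nilpotent $K$-orbit for a real reductive group of Harish-Chandra class. Let $E$ be an irreducible admissible bundle on $Y$, and $\Q$ Losev's even quantization of the complex orbit containing $Y$. Then $E$ has a unique Hamiltonian quantization. Its $\cm$-finite global sections, specialized at $\hb=1$, form a $(\lieg,K)$-module $M$. Write $\partial Y=\overline Y\setminus Y$.

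\begin{theorem}\label{thm:C}
If $\codim(\partial Y,\overline Y)\geq2$, then $M$ is an admissible Harish-Chandra module, with a canonical good filtration such that $\gr M\subset\Gamma(Y,E)$. If $\codim(\partial Y,\overline Y)\geq3$, then the associated variety of $M$ is $\overline Y$. If moreover the ideal $\mathcal J\subset U\lieg$ attached to the complex orbit is maximal, then $M$ is irreducible.
\end{theorem}

The idea is as follows. Let $J\subset\Q$ be the preimage of the ideal of $Y$, and let $D$ be the derivation generating the $\gm$-action. Strongness implies that $D$ acts on $\TT^+=\hb^{-1}J/\hb^{-1}J^2$ as the bracket with a section $\theta$. Lift $\theta$ locally to $a\in\hb^{-1}J$. Then
\[
\delta=D-\ad a\quad\text{acts on }J^n/J^{n+1}\text{ as the scalar }2n .
\]
The eigenspaces of $\delta$ identify the completion of $\Q$ along $Y$ with its completed associated graded algebra. In the same way they identify any quantization of $E$ as above with $E\series$. This gives local existence, and uniqueness up to a unique isomorphism. So the local solutions glue, and every symmetry of the first-order data lifts. Beyond the definitions, the proofs of Theorems \ref{thm:A} and \ref{thm:B} need only elementary commutative algebra.

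Several ingredients are borrowed. The operator $\delta$ is a noncommutative \emph{Euler-like vector field}. Linearization by such fields goes back to Poincar\'e and is developed in \cite{BLM}, and Meinrenken \cite{Me} uses it to prove Weinstein's Lagrangian neighborhood theorem. Local descriptions of a quantization along a Lagrangian by differential operators appear in \cite[\S\,7.1]{KS} and \cite[\S\,3.2]{GJS}. For twisted local systems and derivations extending $\hb\partial_\hb$ in the analytic theory, see \cite{DS,DK}. The algebroid $\TT^+$ and the first-order data come from \cite{BGKP,BC}. The parity argument of Lemma \ref{lem:even} and the construction of $M$ are those of \cite{LY}. What we add is the use of $\delta$ to construct and rigidify the modules, and the dimension count of \S\,\ref{subsec:nonvan}. The latter replaces the analysis of the first cohomology of the quantized module in \cite{Lo3,LY}.

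\subsection{Outline}

Section \ref{sec:prelim} fixes definitions. In \S\,\ref{sec:lag} we describe the first-order data and state an equivalence of categories, Theorem \ref{thm:equiv}, which is proved in \S\,\ref{sec:lin}. Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\,\ref{sec:group}, and Theorem \ref{thm:C} in \S\,\ref{sec:orbit}. No result of \cite{LY,BGKP,BC} is assumed.

\begin{notation}
The base field $\kk$ has characteristic zero, and $\kk=\C$ in \S\,\ref{sec:orbit}. We write $T_Y$ and $K_Y$ for the tangent and canonical bundles of $Y$. Sheaves supported on $Y$ are viewed as sheaves on $Y$. Numbered references to \cite{LY} follow the arXiv version of September 2018.
\end{notation}

\section{Preliminaries on deformation quantization}\label{sec:prelim}

\subsection{Graded and Hamiltonian quantization}

A smooth symplectic variety $X$ is \emph{graded} if $\gm$ acts on it and the symplectic form has weight $2$. A \emph{quantization} of $X$ is a sheaf $\Q$ of $\kk\series$-algebras, $\hb$-torsion-free and $\hb$-adically complete, with an identification $\Q/\hb\Q=\OO_X$ under which $\hb^{-1}[\,\cdot\,,\cdot\,]$ induces the Poisson bracket. A \emph{quantization} of a vector bundle $E$ on $Y$ is an $\hb$-torsion-free, $\hb$-adically complete $\Q$-module $\M$ with an identification $\M/\hb\M=E$. Isomorphisms between quantizations of $E$ must induce the identity on $E$.

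Group actions are algebraic, in the following sense. For a finitely generated commutative $\kk$-algebra $R$, let $\Q_R$ be the sheaf on $X_R$ obtained by microlocalizing the completed tensor products $R\,\widehat\otimes\,\Q(U)$, for $U\subset X$ affine. Define $\M_R$ likewise. An action of an algebraic group $H$ is an action of $H(R)$ on the base change, natural in $R$. This is the same as the usual isomorphism over $H\times X$ with its cocycle condition. Taking dual numbers for $R$ gives the action of $\Lie H$.

We call $\Q$ \emph{graded} if the $\gm$-action is lifted to $\Q$ with $\hb$ of weight $2$. A bundle $E$ is \emph{graded} if it is $\gm$-equivariant, and a quantization $\M$ is \emph{graded} if it carries a $\gm$-action compatible with those on $\Q$ and $E$. Differentiation gives the \emph{Euler operators} $D$, $D_E$ and $D_\M$. In particular $D\hb=2\hb$.

\begin{definition}
A graded quantization $\Q$ is \emph{symmetrized Hamiltonian} for $G$ if it is equipped with:
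\begin{itemize}
\item a $\kk\series$-linear $G$-action by algebra automorphisms, lifting an action on $X$ and commuting with $\gm$;
\item a $G$-equivariant linear map $\mu_\hb$ from $\Lie G$ to the sections of $\Q$ of weight $2$, such that $Z\in\Lie G$ acts on $\Q$ by $\hb^{-1}[\mu_\hb(Z),\,\cdot\,]$;
\item an anti-involution $\epsilon$ with $\epsilon(\hb)=-\hb$, which is the identity modulo $\hb$, commutes with $G\times\gm$, and fixes the image of $\mu_\hb$ pointwise.
\end{itemize}
For $K\to G$ as in Theorem \ref{thm:B}, a \emph{Hamiltonian quantization} of $E$ is a $K\times\gm$-equivariant quantization $\M$ on which $\mu_\hb(Z)$ acts as $\hb$ times the infinitesimal action of $Z$, for all $Z\in\liek$.
\end{definition}

\subsection{Picard algebroids}\label{subsec:picard}

A \emph{Picard algebroid} \cite[\S\,2.1]{BB} is a Lie algebroid $\TT$ on $Y$ with surjective anchor, together with a central section $\one$ that freely generates the kernel of the anchor. Thus $0\to\OO_Y\to\TT\to T_Y\to0$ is exact. The algebroid $\frac1r\TT$ is the same Lie algebroid, with $r\cdot\one$ as its distinguished section.

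Let $\TT(E)$ be the Atiyah algebroid of $E$, consisting of the first-order differential operators with scalar symbol. If $E$ is $K$-equivariant, the infinitesimal action is a map $Z\mapsto Z_E$ from $\liek$ to sections of $\TT(E)$. Applied to $K_Y$ and $\det E$, this defines the \emph{strong $\liek$-actions} in Theorem \ref{thm:B}.

A flat connection $\nabla$ on $\PE$ is a splitting of Lie algebroids $T_Y\to\TT(E)/\OO_Y$. Taking the preimage of its image, we may view it as a Picard subalgebroid $\TT_\nabla\subset\TT(E)$ with $\one=\mathrm{id}_E$. Then $\nabla$ is strong if and only if $D_E$ lies in $\TT_\nabla$, and the vector fields of $\liek$ are horizontal if and only if every $Z_E$ does. Sections of $\TT_\nabla$ normalize $\TT_\nabla$. So a strong connection is $\gm$-invariant, and a connection for which $\liek$ is horizontal is invariant under the identity component $K^\circ$.

The action of $\TT(E)$ on $\det E$ sends $\mathrm{id}_E$ to $r$ and $Z_E$ to $Z_{\det E}$. It therefore restricts to a canonical isomorphism of Picard algebroids
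\begin{equation}\label{eq:trace}
\TT_\nabla\xrightarrow{\ \sim\ }\tfrac1r\TT(\det E).
\end{equation}
An \emph{action} of a Picard algebroid $\TT$ on $E$ is a morphism of Lie algebroids $\rho\colon\TT\to\TT(E)$ with $\rho(\one)=\mathrm{id}_E$. If $E$ has positive rank, $\rho$ is an isomorphism onto a unique $\TT_\nabla$. By \eqref{eq:trace}, \emph{an action is the same as a flat connection on $\PE$ together with an isomorphism $\TT\to\frac1r\TT(\det E)$}; compare \cite[\S\,1]{BC}.

\section{Quantization of Lagrangian subvarieties}\label{sec:lag}

\subsection{First-order data}

Let $I\subset\OO_X$ be the ideal of $Y$ and $J\subset\Q$ its preimage. We have $[J,\Q]\subset\hb\Q$, and $[J,J]\subset\hb J$ because $\{I,I\}\subset I$. Hence $\hb^{-1}J$ is a sheaf of Lie algebras whose adjoint action preserves $\Q$ and every $J^n$.

\begin{lemma}\label{lem:flat}
For all $n\geq0$ we have $J^{n+1}\cap\hb\Q=\hb J^n$.
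\end{lemma}

\begin{proof}
Work in the stalk at a point of $Y$, and choose $y_1,\dots,y_m\in J$ lifting a regular sequence that generates $I$. The quotient $F=J^{n+1}/\hb J^n$ is killed by $\hb$, so it is an $\OO_X$-module. We must show that the natural map $F\to I^{n+1}$ is injective.

By the commutation relations above, $I^kF$ is generated by the ordered monomials in the $y_i$ of degree $n+1+k$. Their images form an $\OO_Y$-basis of $I^{n+1+k}/I^{n+2+k}$. So $I^kF/I^{k+1}F$ injects into that module for every $k\geq0$. The kernel of $F\to I^{n+1}$ therefore lies in $\bigcap_kI^kF$, which is zero by Krull's intersection theorem.
\end{proof}

Put
\[
\TT^+=\hb^{-1}J/\hb^{-1}J^2,\qquad \R=\bigoplus_{n\geq0}\R_n=\bigoplus_{n\geq0}J^n/J^{n+1}.
\]
The graded algebra $\R$ is generated by $\R_0=\OO_Y$ and $\R_1=\hb\TT^+$. Lemma \ref{lem:flat} says that $\hb\in\R_1$ is not a zero divisor in $\R$, and that
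\begin{equation}\label{eq:Rmod}
\R/\hb\R=\bigoplus_nI^n/I^{n+1}=\Sym_{\OO_Y}(I/I^2).
\end{equation}
Since $Y$ is Lagrangian, $f\mapsto\{f,\cdot\}|_Y$ identifies $I/I^2$ with $T_Y$. So $\TT^+$ is a Picard algebroid under the commutator and left multiplication, with $\one=\hb^{-1}\hb$.

If $\M$ is a quantization of $E$, then $J\M=\hb\M$. Hence $\hb^{-1}J$ acts on $\M$, and modulo $\hb$ we obtain an action $\rho$ of $\TT^+$ on $E$. By \S\,\ref{subsec:picard}, $\rho$ amounts to the two first-order data of the introduction. We call $(E,\rho)$ the \emph{reduction} of $\M$. The associated graded module $\gr\M=E[\hb]$ is an $\R$-module in which
\begin{equation}\label{eq:gract}
f\in\R_0\text{ acts by }f,\qquad \hb t\in\R_1\text{ acts by }\hb\,\rho(t).
\end{equation}

\begin{lemma}\label{lem:rees}
For any action $\rho$ of $\TT^+$ on a vector bundle $E$, the formulas \eqref{eq:gract} define a graded $\R$-module structure on $E[\hb]$.
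\end{lemma}

\begin{proof}
Let $\U$ be the tensor algebra of the $\OO_Y$-bimodule $\R_1$, modulo the relations
\[
\hb s\otimes\hb t-\hb t\otimes\hb s=\hb\otimes\hb[s,t]\qquad(s,t\in\TT^+).
\]
As $\rho$ is a morphism of Lie algebroids, \eqref{eq:gract} defines a $\U$-module. The element $\hb$ is central in $\U$, and $\U/\hb\U=\Sym(I/I^2)$. By \eqref{eq:Rmod}, the natural surjection $\U\to\R$ is an isomorphism modulo $\hb$. Since $\hb$ is not a zero divisor in $\R$, its kernel $N$ satisfies $N=\hb N$. Being nonnegatively graded, $N$ vanishes.
\end{proof}

\subsection{Quantization with an Euler operator}

The derivation $D$ preserves $J$, so it acts on $\TT^+$. Until the end of \S\,\ref{subsec:proof}, suppose we are given a global section $\theta$ of $\TT^+$ with
\begin{equation}\label{eq:theta}
D=\ad\theta\quad\text{on }\TT^+.
\end{equation}
In \S\,\ref{subsec:equivariant} the strong connection will supply $\theta$.

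\begin{definition}
A \emph{$\theta$-module} is a quantization $\M$ of some vector bundle on $Y$, together with a $\kk$-linear operator $D_\M$ such that
\[
D_\M(qm)=D(q)m+qD_\M(m)\quad(q\in\Q,\ m\in\M),\qquad D_\M\equiv\rho(\theta)\pmod\hb.
\]
Morphisms are the $\Q$-linear maps commuting with these operators.
\end{definition}

No group action is involved, so this definition makes sense on every open subset of $Y$.

\begin{theorem}\label{thm:equiv}
Reduction is an equivalence from the category of $\theta$-modules to the category of vector bundles on $Y$ with an action of $\TT^+$. The same holds after base change to any finitely generated commutative $\kk$-algebra.
\end{theorem}

The proof is given in \S\,\ref{subsec:proof}. We record one consequence.

\begin{corollary}\label{cor:rigid}
Suppose two operators on a $\theta$-module $\M$ commute with $D_\M$ and satisfy the Leibniz rule for the same derivation of $\Q$. If they agree modulo $\hb$, they are equal.
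\end{corollary}

\begin{proof}
Their difference is an endomorphism of the $\theta$-module with zero reduction.
\end{proof}

\section{Linearization and quantization}\label{sec:lin}

\subsection{Splitting a filtration}

\begin{lemma}\label{lem:split}
Let $\mathcal F=F^0\supset F^1\supset\cdots$ be a filtered sheaf of $\kk$-vector spaces. Let $\delta$ be a filtered endomorphism acting on each $\gr^n\mathcal F$ as $2n$. Then there is a canonical filtered map
\[
\sigma\colon\mathcal F\longrightarrow\prod_{n\geq0}\gr^n\mathcal F
\]
which is the identity on associated graded sheaves and carries $\delta$ to multiplication by $2n$ on the $n$th factor. It is an isomorphism if $\mathcal F$ is complete. It is compatible with filtered maps that commute with $\delta$, and with filtered products for which $\delta$ satisfies the Leibniz rule.
\end{lemma}

\begin{proof}
On $\mathcal F/F^m$ we have $\prod_{n<m}(\delta-2n)=0$, and the roots are distinct. So $\mathcal F/F^m$ is the direct sum of the eigensheaves of $\delta$. The eigensheaf for $2n$ lies in $F^n/F^m$ and maps isomorphically onto $\gr^n\mathcal F$. Pass to the limit over $m$. The compatibilities hold because such maps preserve eigenvalues and such products add them.
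\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}\label{subsec:proof}

\emph{Step 1: the algebra.} Near a point of $Y$, lift $\theta$ to a section $a$ of $\hb^{-1}J$. Set $\delta=D-\ad a$. This derivation of $\Q$ preserves $J$, and $\delta\hb=2\hb$. By \eqref{eq:theta}, it induces zero on $\TT^+$, and hence on $\OO_Y\subset\TT^+$. So it acts as $0$ on $\R_0$ and as $2$ on $\R_1=\hb\TT^+$. These generate $\R$, so it acts as $2n$ on $\R_n$. Lemma \ref{lem:split} gives an algebra homomorphism
\[
\sigma\colon\Q\longrightarrow\widehat\R=\prod_n\R_n,\qquad\sigma(\hb)=\hb.
\]

\emph{Step 2: the modules.} Let $\M$ be a $\theta$-module with reduction $(E,\rho)$, and set $\delta_\M=D_\M-a$. This operator satisfies the Leibniz rule for $\delta$ and is zero modulo $\hb$. Hence it acts as $2n$ on $\hb^n\M/\hb^{n+1}\M$. Lemma \ref{lem:split} identifies $\M$ locally with $E\series$, in such a way that
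\begin{equation}\label{eq:model}
q\in\Q\text{ acts by }\sigma(q),\qquad D_\M=2\hb\partial_\hb+a.
\end{equation}
Here $\widehat\R$ acts on $E\series$ by \eqref{eq:gract}.

\emph{Step 3: full faithfulness.} A morphism of $\theta$-modules $\M\to\M'$ commutes with $a$, and hence intertwines $\delta_\M$ and $\delta_{\M'}$. In the models \eqref{eq:model} it is therefore the coefficientwise extension $\phi\series$ of its reduction $\phi$.

Conversely, let $\phi\colon E\to E'$ commute with $\TT^+$. Then $\phi\series$ is $\widehat\R$-linear, because $\R$ is generated in degrees $0$ and $1$. By \eqref{eq:model} it is a morphism of $\theta$-modules. Thus $\phi$ has a unique lift on every sufficiently small open set, and these lifts glue.

\emph{Step 4: essential surjectivity.} Given $(E,\rho)$, Lemma \ref{lem:rees} makes $E\series$ an $\widehat\R$-module. Locally, take \eqref{eq:model} as the definition of the $\Q$-action and of $D_\M$. Since $\sigma$ is the identity on associated graded sheaves, this is a quantization with reduction $(E,\rho)$, and $D_\M\equiv\rho(\theta)$ modulo $\hb$. The Leibniz rule holds because
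\[
[D_\M,\sigma(q)]=[2\hb\partial_\hb,\sigma(q)]+\sigma([a,q])=\sigma(\delta q+[a,q])=\sigma(Dq).
\]
On each overlap, Step 3 gives a unique isomorphism between the local $\theta$-modules that lifts $\mathrm{id}_E$. By uniqueness these isomorphisms satisfy the cocycle condition, so the local modules glue.

These steps and Lemmas \ref{lem:flat}, \ref{lem:rees} and \ref{lem:split} use only that $X$ and $Y$ are smooth over a noetherian $\mathbb Q$-algebra. They therefore apply unchanged after base change. \qed

\section{Quantization of Lagrangian subvarieties with group actions}\label{sec:group}

\subsection{Equivariant quantization}\label{subsec:equivariant}

Let $K$ be any algebraic group acting $\kk\series$-linearly on $(X,\Q)$, commuting with $\gm$ and preserving $Y$. Put $H=K\times\gm$.

\begin{proposition}\label{prop:equivariant}
Let $E$ be an $H$-equivariant bundle of positive rank. Let $\rho$ be an $H$-equivariant action of $\TT^+$ on $E$ whose image contains $D_E$. Then $E$ has an $H$-equivariant quantization with reduction $(E,\rho)$, unique up to a unique isomorphism.
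\end{proposition}

\begin{proof}
Write $D_E=\rho(\theta)$. As $\rho$ is injective and equivariant, $\theta$ is $H$-invariant. Moreover
\[
\rho(Dt)=[D_E,\rho(t)]=\rho([\theta,t])\qquad(t\in\TT^+),
\]
so \eqref{eq:theta} holds. Let $(\M,D_\M)$ be the $\theta$-module with reduction $(E,\rho)$.

An element $h\in H(R)$ preserves $J_R$, commutes with $D$, fixes $\theta$, and rescales $\hb$ by a unit of $R$. So the transport $h_*\M_R$ is again a $\theta$-module, with reduction $h_*E_R$. By Theorem \ref{thm:equiv}, the isomorphism $h_*E_R\cong E_R$ has a unique lift $h_*\M_R\cong\M_R$. By uniqueness, these lifts are multiplicative in $h$ and natural in $R$. They define an action of $H$ commuting with $D_\M$. The derivative of the $\gm$-action equals $D_\M$ by Corollary \ref{cor:rigid}.

Any other $H$-equivariant quantization with reduction $(E,\rho)$ is a $\theta$-module under its Euler operator, and $H$ commutes with that operator. So there is a unique isomorphism of $\theta$-modules with $\M$ lifting $\mathrm{id}_E$. This isomorphism equals each of its $H$-conjugates, again by uniqueness. Finally, every $H$-equivariant isomorphism commutes with the Euler operators, so there is no other.
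\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:trace}, the equivariant isomorphisms $\TT^+\to\frac1r\TT(\det E)$ are the equivariant actions $\rho$ with image $\TT_\nabla$. This image contains $D_E$, since $\nabla$ is strong. Apply Proposition \ref{prop:equivariant} with $K$ trivial.
\end{proof}

\begin{remark}
The automorphisms of a Picard algebroid are the closed $1$-forms. So the set in Theorem \ref{thm:A} is empty or a torsor under the $\gm$-invariant closed $1$-forms on $Y$.

Theorem 4.3.3 of \cite{LY} also asserts that $(\PE,\nabla)$ has only one graded flat lift to a $PGL_r(\kk\series)$-torsor. We did not need this, but it too follows from Lemma \ref{lem:split}. Such a lift is a graded sheaf $\mathcal A$ of matrix algebras over $\OO_Y\series$ with an invariant flat connection. Let $\xi$ be the Euler vector field of $Y$. The derivation $D_{\mathcal A}-\nabla_\xi$ is $\OO_Y$-linear, commutes with $\nabla$ and $\gm$, sends $\hb$ to $2\hb$, and vanishes modulo $\hb$. It therefore identifies $\mathcal A$ with $\mathcal End(E)\series$, compatibly with all the structure.
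\end{remark}

\subsection{Hamiltonian quantization}

Assume now the hypotheses of Theorem \ref{thm:B}. For $Z\in\liek$, the function $\mu_\hb(Z)\bmod\hb$ has Hamiltonian vector field tangent to the Lagrangian $Y$, so it is locally constant on $Y$. Having weight $2$, it vanishes on $Y$. Thus $\hb^{-1}\mu_\hb(Z)$ is a section of $\hb^{-1}J$. Let $\nu(Z)$ be its class in $\TT^+$.

\begin{lemma}\label{lem:even}
There is an $H$-equivariant isomorphism of Picard algebroids $\TT^+\cong\frac12\TT(K_Y)$ taking $\nu$ to the strong $\liek$-action.
\end{lemma}

\begin{proof}
The formula $\tau(\hb^{-1}j)=\hb^{-1}\epsilon(j)$ defines an involutive automorphism of the sheaf of Lie algebras $\TT^+$. It is $-1$ on $\OO_Y$ and the identity on the quotient $T_Y$. So each vector field $v$ has a unique $\tau$-fixed lift $s(v)$, and $s$ is $H$-equivariant and preserves brackets. Since $\epsilon$ reverses products, $\tau(fs(v))=fs(v)+v(f)$ for $f\in\OO_Y$. Hence
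\[
s(fv)=fs(v)+\tfrac12v(f)\one.
\]
The Lie derivative on $K_Y$ satisfies $L_{fv}=fL_v+v(f)$, which in $\frac12\TT(K_Y)$ is the same identity. So $f\one+s(v)\mapsto f\one+L_v$ is an equivariant isomorphism of Picard algebroids. Finally, $\nu(Z)$ is $\tau$-fixed, so it goes to the Lie derivative along the vector field of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\M$ be an $H$-equivariant quantization inducing $\nabla$, with reduction $(E,\rho)$. For $Z\in\liek$, compare the infinitesimal action of $Z$ on $\M$ with the action of $\hb^{-1}\mu_\hb(Z)$. Both satisfy the Leibniz rule for the derivation $Z$ of $\Q$. Both commute with $D_\M$, the second because $\hb^{-1}\mu_\hb(Z)$ has weight zero. By Corollary \ref{cor:rigid}, $\M$ is Hamiltonian if and only if $\rho(\nu(Z))=Z_E$ for all $Z$.

By Proposition \ref{prop:equivariant}, the Hamiltonian quantizations inducing $\nabla$ thus correspond bijectively to the $H$-equivariant actions $\rho$ with image $\TT_\nabla$ and $\rho(\nu(Z))=Z_E$. The existence of such a $\rho$ forces (1). Given (1), Lemma \ref{lem:even} and \eqref{eq:trace} identify these $\rho$ with the $K$-equivariant isomorphisms as in (2).

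It remains to see that (2) provides a $K$-equivariant isomorphism. The isomorphisms in (2) form an affine space. The group $K^\circ$ fixes each of them, because $\liek$ acts on both algebroids by brackets with the strong action. Averaging over the finite group $K/K^\circ$ gives a $K$-fixed point.
\end{proof}

\section{Quantization of nilpotent orbits}\label{sec:orbit}

Let $(\lieg,K)$ come from a real reductive group of Harish-Chandra class. Then $K$ maps to the adjoint group $G$ of $\lieg$. Let $x\in(\lieg/\liek)^*$ be nilpotent, and put $Y=K\cdot x$ and $\Orb=G\cdot x$. Let $\cm$ act by dilations, so that $\lieg\subset\C[\lieg^*]$ has weight $2$. Then $Y$ is a smooth closed $\cm$-stable Lagrangian subvariety of $\Orb$; see \cite{KR} and \cite[\S\,5]{Vo}.

\subsection{Quantization of complex orbits}

The quantization of $\Orb$ that enters Theorem \ref{thm:C} is due to Losev \cite[\S\,3.2]{Lo2}, \cite[\S\,2.3]{Lo1}. It comes from the quantization of period zero on the smooth locus of a $\mathbb Q$-factorial terminalization. We use only the following description. There is a flat graded $\C[\hb]$-algebra $A=\bigoplus_{d\geq0}A_d$, with $\hb\in A_2$, such that $A/\hb A=\C[\Orb]$ as graded Poisson algebras. It has a graded anti-involution $\epsilon$ with $\epsilon(\hb)=-\hb$ which is the identity modulo $\hb$. The sheaf $\Q$ is the microlocalization of $A$ to $\Orb$. The spaces $A_d$ are finite-dimensional, and $A_0=\C$.

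\begin{lemma}
The quantization $\Q$ is symmetrized Hamiltonian for $G$.
\end{lemma}

\begin{proof}
The surjection $A_2\to\C[\Orb]_2$ has kernel $\C\hb$. So the function on $\Orb$ defined by $Z\in\lieg$ has a unique $\epsilon$-fixed lift $\mu_\hb(Z)\in A_2$. It is zero for central $Z$. By uniqueness, $\hb^{-1}[\mu_\hb(Z),\mu_\hb(Z')]=\mu_\hb([Z,Z'])$.

The derivations $\hb^{-1}\ad\mu_\hb(Z)$ commute with $\epsilon$ and preserve each $A_d$, so they integrate to the simply connected cover of $G$. Its finite center acts trivially on every $\hb^nA/\hb^{n+1}A$, hence on $A$. So $G$ acts on $A$, and therefore on $\Q$.
\end{proof}

We write $\mathcal J$ for the kernel of the homomorphism $U\lieg\to A/(\hb-1)A$ induced by $\mu_\hb$.

\subsection{Quantization of $K$-orbits}

Let $V$ be an irreducible representation of the stabilizer $K^x$ which is \emph{admissible}: each $Z\in\liek^x$ acts by the scalar $\lambda(Z)=\frac12\tr(Z|(\liek/\liek^x)^*)$. Put $E=K\times_{K^x}V$ and $H=K\times\cm$.

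\begin{proposition}
The bundle $E$ has a grading commuting with $K$. For every such grading it has a unique Hamiltonian quantization $\M$.
\end{proposition}

\begin{proof}
Take a Levi decomposition $H^x=L\ltimes U$ of the stabilizer of $x$ in $H$. The unipotent group $U$ is normal in $K^x$, so it acts trivially on $V$. The projection $L\to\cm$ is onto, and $L$ is reductive, so the connected center $C$ of $L$ already maps onto $\cm$. Hence $L=C\cdot(L\cap K^x)$. By Schur's lemma $C\cap K^x$ acts on $V$ by a character. Extending this character to the torus $C$ makes $V$ a representation of $H^x$, which grades $E$. For any grading, $C$ acts by scalars, and hence so does all of $\Lie H^x$.

Consider the two maps from $\OO_Y\otimes(\C\oplus\liek)$ to $\frac12\TT(K_Y)$ and to $\TT(E)$ given by $\one$ and the infinitesimal actions. They are maps of homogeneous bundles, and the first is onto. At $x$, both have kernel $\{(-\lambda(Z),Z):Z\in\liek^x\}$, by admissibility. So there is exactly one $\OO_Y$-linear map $\rho\colon\frac12\TT(K_Y)\to\TT(E)$ matching $\one$ and the $\liek$-actions. It is $H$-equivariant, and it preserves anchors and brackets because it does so on generators.

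As $\Lie H^x$ acts by scalars, the invariant section $D_E$ lies in the image of $\rho$ at $x$, and hence everywhere. So $\rho$ gives a strong connection satisfying (1) and (2) of Theorem \ref{thm:B}. By Lemma \ref{lem:even}, every Hamiltonian quantization has this reduction. Existence and uniqueness follow.
\end{proof}

The element $-1\in\cm$ acts trivially on $Y$, hence by a scalar on $E$. After shifting the grading we may assume that this scalar is $1$, so that only even weights occur. Let $M_d$ be the space of global sections of $\M$ of weight $2d$, and put
\[
M_\hb=\bigoplus_dM_d,\qquad M=M_\hb/(\hb-1)M_\hb.
\]
Multiplication by $\hb$ embeds $M_{d-1}$ in $M_d$, and $M$ is the increasing union of the $M_d$. The Lie algebra $\lieg$ acts through $\mu_\hb$ and raises this filtration by one. Reduction modulo $\hb$ gives a $K$-equivariant inclusion of graded $S\lieg$-modules
\begin{equation}\label{eq:incl}
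\gr M=M_\hb/\hb M_\hb\subset\Gamma(Y,E).
\end{equation}

\subsection{Nonvanishing: proof of Theorem \ref{thm:C}}\label{subsec:nonvan}

We use two standard results.
\begin{itemize}
\item Grothendieck's finiteness theorem \cite[Exp.~VIII, Cor.~2.3]{SGA2}: if $Y$ is a smooth dense open subset of an equidimensional affine variety $\overline Y$, the complement has codimension at least $c$, and $E$ is a vector bundle on $Y$, then $H^i(Y,E)$ is a finitely generated $\C[\overline Y]$-module for $i\leq c-2$.
\item The Gabber--Joseph inequality \cite[Theorem 9.11]{KL}: for a nonzero finitely generated $U\lieg$-module $N$, we have $\operatorname{GKdim}(U\lieg/\operatorname{Ann}N)\leq2\operatorname{GKdim}N$. It is needed only for irreducibility.
\end{itemize}
Write $h^i_d$ for the dimension of the weight $2d$ part of $H^i(Y,E)$, and $\M_n=\M/\hb^n\M$. Cohomology can be computed from a $\cm$-stable affine cover. So the sequence $0\to E\xrightarrow{\hb^n}\M_{n+1}\to\M_n\to0$ gives an exact sequence of weight spaces
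\begin{equation}\label{eq:les}
0\to H^0(Y,E)_{2d-2n}\to\Gamma(\M_{n+1})_{2d}\to\Gamma(\M_n)_{2d}\to H^1(Y,E)_{2d-2n}.
\end{equation}

\emph{Codimension at least two.} The $S\lieg$-module $\Gamma(Y,E)$ is finitely generated. So $h^0_d$ is finite, and is zero for $d\ll0$. By \eqref{eq:les}, the spaces $\Gamma(\M_n)_{2d}$ are finite-dimensional and the maps between them are injective for $n\gg0$. They therefore stabilize, and $M_d=\Gamma(\M_n)_{2d}$ for $n\gg0$.

Thus $M_d$ is a finite-dimensional algebraic representation of $K$, zero for $d\ll0$. Since $\M$ is Hamiltonian, $M$ is a $(\lieg,K)$-module. By \eqref{eq:incl}, $\gr M$ is finitely generated and supported in $\overline Y$. So the filtration is good and $M$ is finitely generated. By Frobenius reciprocity $\Gamma(Y,E)$ has finite $K$-multiplicities, so $M$ is admissible.

\emph{Codimension at least three.} Now $H^1(Y,E)$ is also finitely generated. It is supported on $\partial Y$, because the principal open subsets of $\overline Y$ contained in $Y$ are affine. By \eqref{eq:les}, passing from $\Gamma(\M_n)_{2d}$ to $\Gamma(\M_{n+1})_{2d}$ changes the dimension by at least $h^0_{d-n}-h^1_{d-n}$. Summing over $n$ gives
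\[
\dim M_d\geq\sum_{e\leq d}(h^0_e-h^1_e).
\]
Let $P=\Gamma(Y,E)/\gr M$, with $P_e$ its part of weight $2e$. As $\dim M_d=\sum_{e\leq d}\dim\gr_eM$, the inequality reads
\[
\sum_{e\leq d}\dim P_e\leq\sum_{e\leq d}h^1_e.
\]
Comparing growth rates, the support of $P$ has dimension at most $\dim\partial Y$. It is $K$-stable, so it misses the orbit $Y$. Hence $\gr M$ restricts to $E$ on $Y$, and the associated variety of $M$ is $\overline Y$.

\emph{Irreducibility.} Suppose also that $\mathcal J$ is maximal, and let $M'\subset M$ be a nonzero submodule. By \eqref{eq:incl}, $\gr M'$ restricts on $Y$ to a nonzero $K$-equivariant subsheaf of $E$. Since $V$ is irreducible, this subsheaf is $E$. So $N=M/M'$ has associated variety in $\partial Y$.

If $N\neq0$, its annihilator is a proper ideal containing $\mathcal J$, hence equals $\mathcal J$. The ideal $\gr\mathcal J$ vanishes on $\Orb$, so
\[
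\dim\Orb\leq\operatorname{GKdim}(U\lieg/\mathcal J)\leq2\dim\partial Y<2\dim Y=\dim\Orb.
\]
This is impossible, so $M'=M$. \qed

\end{document}
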